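\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}

\title{A short real-variable proof of the compound kernel estimates for distribution densities of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the upper and lower compound kernel estimates of Knopova and Kulik for the density of a L\'evy process. The small-jump part is written as a sum of two independent copies of one variable. The symmetry between the copies bounds the density of the sum, and each of its derivatives, by a single tail probability. No complex analysis or asymptotic evaluation of integrals is needed. The estimates are obtained for all times, with constants that depend only on the constant in the hypothesis, and with a super-exponential upper kernel whether or not the process is symmetric.
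\end{abstract}

\section{Introduction}

Small time bounds for the densities of jump processes have been obtained by Malliavin calculus \cite{Pi97}, by Dirichlet form methods \cite{BGK09} and, for L\'evy processes, by Fourier analysis \cite{St11,SSW12,KS15,GS20}. Knopova and Kulik \cite{KK13} showed that a single condition on the L\'evy measure, condition \textbf{A} below, leads to two-sided bounds in the form of a series of convolutions. They called these bounds \emph{compound kernel estimates}. The result was later extended to $\R^n$ in \cite{K14} and to L\'evy-type processes in \cite{KK17}.

The main task is to bound the density of the small-jump part of the process, and we know of two ways in which this has been done. In \cite{KK13,K14} the exponent is continued to the complex plane, the contour in the inversion formula is moved, and the resulting integral is estimated by a version of the Laplace method. The symmetric case takes a second argument of this kind. Sztonyk \cite[Lemmas 1, 2]{St11} and Kaleta and Sztonyk \cite[Lemma 8]{KS15} start instead from the tail estimate in \cite[Lemma 26.4]{Sa99}, and turn it into a pointwise bound with the help of a gradient bound. In \cite{KS15} a bound on a Fourier integral is assumed; such bounds are related to conditions of type \textbf{A} in \cite[Theorem 3.1]{GS20}. This second route gives super-exponential decay of the density without symmetry. For derivatives, \cite{SSW12,KS15} obtain polynomial decay, by a separate argument which rests on Fa\`a di Bruno's formula.

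In this paper both arguments are replaced by one identity. After rescaling, the small-jump part is a sum of two independent copies of a variable $Y$ with density $r$. If $\chi$ is a smooth step function with $\chi(v)+\chi(-v)=1$, then
\begin{equation}\label{key}
(r*r)(x)=2E\big[\chi(2Y-x)\,r(x-Y)\big].
\end{equation}
Only large values of $Y$ contribute when $x$ is large, and this remains so after any number of differentiations in $x$. Thus all the upper estimates follow at once from uniform bounds on $r$ and its derivatives and from Markov's inequality. The maximum of the density is bounded from below by Plancherel's identity. In this way we recover Theorems 2.1--2.4 of \cite{KK13}, in a stronger form. (The ``bell-like'' corollary \cite[Theorem 2.5]{KK13}, which has additional hypotheses, is not considered.)

Several ingredients are not new. With a sharp step in place of $\chi$, \eqref{key} is the familiar splitting of the Chapman--Kolmogorov integral at half the distance; see, e.g., \cite{GH08,BGK09}. We have not seen the smooth form, which controls the derivatives, in the literature. The separation of large jumps and the final step of the lower bound are as in \cite{KK13}, and the rescaling is as in \cite{St11,SSW12,KS15}. Lemma~\ref{growth} is a dyadic variant of the growth argument in \cite[Lemma 3.1]{KK13}, Lemma~\ref{tail} is a standard bound of Bennett's type \cite{Be62}, and the last inequality in \eqref{planch} is of the same kind as \cite[Lemma 4]{KS15}. None of these results is used without proof.

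Section~\ref{main} contains the statements and Section~\ref{proofs} the proofs. Two examples are given in Section~\ref{exa}.

\section{Main results}\label{main}

\subsection{Notation, assumptions, and on-diagonal bounds}

Let $Z_t$ be a real L\'evy process with $Ee^{i\xi Z_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=ia\xi+\int_\R\big(1-e^{i\xi u}+i\xi u\I_{|u|<1}\big)\mu(du),
\]
$a\in\R$, and $\mu$ is a L\'evy measure of infinite mass. Following \cite{KK13}, put
\[
\psi^L(\xi)=\int_{|\xi u|<1}(\xi u)^2\mu(du),\qquad
\psi^U(\xi)=\int_\R\big((\xi u)^2\wedge1\big)\mu(du).
\]
Since $\frac13v^2\I_{|v|<1}\le1-\cos v\le2(v^2\wedge1)$, we have
\begin{equation}\label{cos}
\tfrac13\psi^L\le\RE\psi\le2\psi^U.
\end{equation}
The only hypothesis is the following.
\begin{itemize}
\item[\textbf{A.}] For some $\beta>1$, the inequality $\psi^U(\xi)\le\beta\psi^L(\xi)$ holds for all $\xi\in\R$.
\end{itemize}
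The spatial scale at time $t>0$ is $1/\rho_t$, where
\[
\rho_t=\inf\{\xi>0:\ \RE\psi(\xi)\ge1/t\}.
\]

\begin{theorem}\label{t1}
Assume \textbf{A}. For every $t>0$ the variable $Z_t$ has a density $p_t\in C_b^\infty(\R)$ which vanishes at infinity, and
\[
\frac{\rho_t}{\pi e^2}\le\max_{x\in\R}p_t(x)\le d\rho_t,
\]
where $d$ depends only on $\beta$.
\end{theorem}

\subsection{Off-diagonal bounds}

To separate the jumps larger than $1/\rho_t$, put
\begin{gather*}
\psi_t(\xi)=t\int_{|\rho_tu|\le1}\big(1-e^{i\xi u}+i\xi u\big)\mu(du),\qquad
\Lambda_t(du)=t\I_{|\rho_tu|>1}\,\mu(du),\\
a_t=ta+t\int_\R u\big(\I_{|u|<1}-\I_{|\rho_tu|\le1}\big)\mu(du).
\end{gather*}
Then $t\psi(\xi)=\psi_t(\xi)+\int(1-e^{i\xi u})\Lambda_t(du)+ia_t\xi$. Hence $Z_t$ is distributed as $\bar Z_t+\hat Z_t-a_t$, where $\bar Z_t$ has the characteristic function $e^{-\psi_t}$ and $\hat Z_t$ is an independent compound Poisson variable with intensity $\Lambda_t$. We shall see that $\bar Z_t$ has a smooth density $\bar p_t$ which vanishes at infinity. Consequently
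\begin{equation}\label{conv}
p_t(x-a_t)=e^{-\Lambda_t(\R)}\sum_{m=0}^\infty\frac1{m!}\int_\R\bar p_t(x-y)\,\Lambda_t^{*m}(dy),
\end{equation}
where $\Lambda_t^{*0}=\delta_0$. Let $x_t$ be the smallest point at which $\bar p_t$ attains its maximum.

For a Borel function $h\ge0$ write
\[
K_t[h](x)=\sum_{m=0}^\infty\frac1{m!}\int_\R h\big(\rho_t(x-y)\big)\,\Lambda_t^{*m}(dy).
\]
In the terminology of \cite{KK13}, an upper or lower bound by $\sigma_tK_t[h]$ is a compound kernel estimate with parameters $(\sigma_t,h,\rho_t,\Lambda_t)$. The main theorem is as follows.

\begin{theorem}\label{t2}
Assume \textbf{A}. There are positive constants $b_1,b_2,b_3,b_4,L$, depending only on $\beta$, such that for all $t>0$ and $x\in\R$:
\begin{itemize}
\item[I.] $p_t(x-a_t)\le\rho_tK_t[f_{upper}](x)$, where $f_{upper}(x)=b_1e^{-b_2|x|}$;
\item[II.] $p_t(x-a_t+x_t)\ge\rho_tK_t[f_{lower}](x)$, where $f_{lower}(x)=b_3\I_{|x|\le b_4}$.
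\end{itemize}
Moreover, $|x_t|\le L/\rho_t$.
\end{theorem}

\begin{remark}\label{signs}
This is \cite[Theorem 2.2]{KK13}, where $t\le t_0$ and the constants may depend on $t_0$ and on the process. The shifts are printed there with the opposite sign, as $x+a_t$ and $x+a_t-x_t$. That is a misprint: the decomposition used in \cite{KK13} is \eqref{conv}, which gives the signs above, and Example~\ref{ex2} shows that the printed ones fail. Our $a_t$ equals the quantity $t\big(a+\int_{1/\rho_t<|u|<1}u\,\mu(du)\big)$ of \cite{KK13} when $\rho_t>1$, and our formula keeps the decomposition valid when $\rho_t\le1$.
\end{remark}

\subsection{Extensions and corollaries}

The same proof covers the derivatives and gives the smaller kernel
\[
w(x)=\exp\big(-\tfrac13|x|\ln(1+|x|)\big).
\]

\begin{theorem}\label{t3}
Assume \textbf{A}. For every $k\ge0$ there is a constant $B_k$, depending only on $\beta$ and $k$, such that
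\[
\big|p_t^{(k)}(x-a_t)\big|\le B_k\,\rho_t^{k+1}K_t[w](x),\qquad t>0,\quad x\in\R.
\]
If the process is symmetric, then $a_t=x_t=0$.
\end{theorem}

The function $w(x)e^{|x|}$ is bounded. Therefore Theorem~\ref{t3} contains Theorem~\ref{t2}.I, with $b_2=1$, as well as \cite[Theorems 2.3, 2.4]{KK13}, where a kernel like $w$ is obtained for symmetric processes only.

\section{Proofs}\label{proofs}

Condition \textbf{A} is assumed throughout. The letters $C$, $C_k$ stand for constants that depend only on $\beta$ and on the index shown.

\subsection{Auxiliaries}

Define $\alpha>0$ by $2^{-\alpha}=1-\frac3{4\beta}$.

\begin{lemma}\label{growth}
For $\xi>0$ and $\lambda\ge1$ we have $\psi^U(\lambda\xi)\ge(\lambda/2)^\alpha\psi^U(\xi)$. For $t>0$ we have $0<\rho_t<\infty$ and
\begin{equation}\label{norm}
\tfrac12\le t\psi^U(\rho_t)\le3\beta.
\end{equation}
\end{lemma}

\begin{proof}
Integrate the inequality $(v^2\wedge1)-\big((v/2)^2\wedge1\big)\ge\frac34v^2\I_{|v|<1}$, with $v=\xi u$, against $\mu$ and use \textbf{A}. This gives $\psi^U(\xi/2)\le2^{-\alpha}\psi^U(\xi)$. The first claim follows by iteration, since $\psi^U$ is non-decreasing on $(0,\infty)$.

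By \eqref{cos} and \textbf{A}, $\psi^U/(3\beta)\le\RE\psi\le2\psi^U$. So the continuous function $\RE\psi$, which vanishes at $0$, tends to infinity. Hence $0<\rho_t<\infty$ and $t\RE\psi(\rho_t)=1$, and \eqref{norm} follows.
\end{proof}

From now on fix $t>0$, write $\rho=\rho_t$, and let $\nu$ be the image of $t\mu$ under $u\mapsto\rho u$. By \eqref{norm},
\begin{equation}\label{mass}
\int_{|u|\le1}u^2\nu(du)+\Lambda_t(\R)=t\psi^U(\rho)\le3\beta.
\end{equation}
Let $Y$ be a random variable with the characteristic function
\[
\phi(\xi)=e^{-\psi_t(\rho\xi)/2}=\exp\Big(\frac12\int_{|u|\le1}\big(e^{i\xi u}-1-i\xi u\big)\nu(du)\Big).
\]
The sum of two independent copies of $Y$ is distributed as $\rho\bar Z_t$.

\begin{lemma}\label{smooth}
The variable $Y$ has a smooth density $r$, and $\|r^{(k)}\|_\infty\le C_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $|\xi|\ge1$. Then $|\xi u|<1$ implies $|u|\le1$, so by \textbf{A} and Lemma~\ref{growth}
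\[
-\ln|\phi(\xi)|=\frac12\int_{|u|\le1}(1-\cos\xi u)\,\nu(du)
\ge\frac{t\psi^L(\rho\xi)}6\ge\frac{t\psi^U(\rho\xi)}{6\beta}\ge\frac{(|\xi|/2)^\alpha}{12\beta}.
\]
As $|\phi|\le1$, we get $\int|\xi|^k|\phi(\xi)|\,d\xi\le C_k$, and Fourier inversion applies.
\end{proof}

\begin{lemma}\label{tail}
For $x\ge0$ we have $P(2|Y|\ge x-1)\le Cw(x)$.
\end{lemma}

\begin{proof}
Let $Y_\eps$ be the centred compound Poisson variable with intensity $\frac12\I_{\eps<|u|\le1}\nu(du)$. For $s\in\R$ and $|u|\le1$ the power series gives $e^{su}-1-su\le u^2e^{|s|}$. So, by \eqref{mass},
\[
Ee^{sY_\eps}=\exp\Big(\frac12\int_{\eps<|u|\le1}(e^{su}-1-su)\,\nu(du)\Big)\le\exp\big(2\beta e^{|s|}\big).
\]
Since $Y_\eps\to Y$ in law as $\eps\to0$, Fatou's lemma gives the same bound for $Ee^{sY}$. Markov's inequality with $s=\ln(1+x)$ now yields
\[
P(2|Y|\ge x-1)\le2\exp\Big(2\beta(1+x)-\tfrac12(x-1)\ln(1+x)\Big)\le Cw(x).\qedhere
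\]
\end{proof}

\subsection{Upper bounds}

The next lemma holds for any random variable $Y$ with a density $r\in C_b^\infty(\R)$.

\begin{lemma}\label{split}
For every $k\ge0$ there is a constant $c_k$, depending only on $k$, such that
\[
\big|(r*r)^{(k)}(x)\big|\le c_k\max_{j\le k}\|r^{(j)}\|_\infty\;P\big(2|Y|\ge|x|-1\big),\qquad x\in\R.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the distribution function of a fixed smooth even density supported in $[-1,1]$. Then $\chi(v)=0$ for $v\le-1$, and $\chi(v)+\chi(-v)=1$. Thus
\[
(r*r)(x)=\int_\R\chi(2y-x)\,r(x-y)r(y)\,dy+\int_\R\chi(x-2y)\,r(x-y)r(y)\,dy.
\]
The substitution $y\mapsto x-y$ interchanges the two integrals, so they are equal. This proves \eqref{key}.

Differentiate \eqref{key} $k$ times under the expectation. The $k$-th derivative in $x$ of $\chi(2Y-x)r(x-Y)$ is at most $2^k\max_{j\le k}\|\chi^{(j)}\|_\infty\max_{j\le k}\|r^{(j)}\|_\infty$ in absolute value, and it vanishes unless $2Y\ge x-1$. This settles the case $x\ge0$. For $x<0$, replace $Y$ by $-Y$.
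\end{proof}

The density of $\bar Z_t$ is $\bar p_t(x)=\rho\,(r*r)(\rho x)$. Lemmas~\ref{smooth}--\ref{split} therefore give
\begin{equation}\label{bar}
\big|\bar p_t^{(k)}(x)\big|\le B_k\,\rho^{k+1}w(\rho x),\qquad x\in\R,\quad k\ge0,
\end{equation}
with $B_k$ depending only on $\beta$ and $k$. In particular, $\bar p_t$ vanishes at infinity and $x_t$ is well defined.

Formula \eqref{conv} expresses $p_t$ as the convolution of $\bar p_t$ with a probability measure. Hence $p_t\in C_b^\infty(\R)$, it vanishes at infinity, and $p_t\le B_0\rho$, as claimed in Theorem~\ref{t1}. Differentiating \eqref{conv} and inserting \eqref{bar}, we obtain the estimate of Theorem~\ref{t3}, and with it Theorem~\ref{t2}.I.

\subsection{Lower bounds}

Put $c=1/(\pi e^2)$. By the definition of $\rho$, we have $t\RE\psi\le1$ on $[-\rho,\rho]$. So \eqref{conv} and Plancherel's identity give
\begin{equation}\label{planch}
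\bar p_t(x_t)\ge\max_{x\in\R}p_t(x)\ge\int_\R p_t(x)^2dx=\frac1{2\pi}\int_\R e^{-2t\RE\psi(\xi)}d\xi\ge c\rho.
\end{equation}
This completes the proof of Theorem~\ref{t1}. Together with \eqref{bar} it also gives $w(\rho x_t)\ge c/B_0$, whence $|x_t|\le L/\rho$.

Since $|\bar p_t'|\le B_1\rho^2$, it follows from \eqref{planch} that
\[
\bar p_t(x_t+z)\ge\frac{c\rho}2\quad\text{whenever}\quad|\rho z|\le b_4:=\frac c{2B_1}.
\]
Insert this in \eqref{conv}, written at the point $x+x_t$, and recall from \eqref{mass} that $\Lambda_t(\R)\le3\beta$. The result is Theorem~\ref{t2}.II with $b_3=\frac c2e^{-3\beta}$.

Finally, suppose that the process is symmetric. By uniqueness of the L\'evy--Khinchin representation, $a=0$ and $\mu$ is symmetric. Then $a_t=0$ and $\psi_t$ is real, so
\[
\bar p_t(0)-\bar p_t(x)=\frac1{2\pi}\int_\R(1-\cos x\xi)\,e^{-\psi_t(\xi)}d\xi>0,\qquad x\ne0.
\]
Thus $x_t=0$, and all three theorems are proved.\qed

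\begin{remark}
For Theorems~\ref{t1} and \ref{t2} alone, even the cut-off function can be dropped. The upper bounds need only the inequality $(r*r)(x)\le2\|r\|_\infty P(2|Y|\ge|x|)$, which holds because $|y|\ge|x|/2$ or $|x-y|\ge|x|/2$. The lower bound needs, in addition, only $\|(r*r)'\|_\infty\le\|r'\|_\infty$.
\end{remark}

\section{Examples}\label{exa}

The first example illustrates the uniformity of the constants.

\begin{example}\label{ex1}
Let $\mu(du)=(c_+\I_{u>0}+c_-\I_{u<0})|u|^{-1-\gamma}du$, where $0<\gamma<2$, $c_\pm\ge0$ and $c_++c_->0$. Then
\[
\psi^L(\xi)=\frac{c_++c_-}{2-\gamma}\,|\xi|^\gamma,\qquad\psi^U(\xi)=\frac2\gamma\,\psi^L(\xi).
\]
Hence, for any $\gamma_0\in(0,2)$, one set of constants in Theorems~\ref{t1}, \ref{t2} and \ref{t3} serves all stable processes with index in $[\gamma_0,2)$, whatever their skewness and drift.
\end{example}

The second example justifies Remark~\ref{signs}.

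\begin{example}\label{ex2}
Let $\psi(\xi)=i\xi+|\xi|^{1/2}$, and let $g$ be the density with the characteristic function $e^{-|\xi|^{1/2}}$. Condition \textbf{A} holds with $\beta=4$, and
\[
\rho_t=t^{-2},\qquad a_t=t,\qquad x_t=0,\qquad p_t(x)=t^{-2}g\big((x+t)/t^2\big).
\]
A lower estimate for $p_t(x+a_t-x_t)$, taken at $x=0$, would give $g(2/t)\ge b_3$. This is false for small $t$. An upper estimate for $p_t(x+a_t)$, taken at $x=-2t$, would give
\[
0<g(0)\le\sum_{m=0}^\infty\frac1{m!}\int_\R f_{upper}(-2/t-v)\,N^{*m}(dv),
\]
where the finite measure $N(dv)=\I_{|v|>1}\mu(dv)$ does not depend on $t$. This is also false for small $t$, because the right-hand side tends to $0$ by dominated convergence.
\end{example}

\noindent{\small Statement numbers in cited papers refer to the arXiv versions.}

\end{document}
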